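\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Goldbach's problem for practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove asymptotic formulas for the number of ways to write a large odd integer as a prime plus a practical number, and a large even integer as a sum of two practical numbers. There is no exceptional set. The proofs use the recently announced zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

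\section{Introduction}

Let $F(n)=1$ if $n$ is practical, that is, if each of $1,\dots,n$ is a sum of distinct divisors of $n$, and let $F(n)=0$ otherwise. We study two analogues of Goldbach's problem, with representation functions
$$
r_1(N)=\sum_{p<N}F(N-p),\qquad r_2(N)=\sum_{n<N}F(n)F(N-n).
$$
Practical numbers other than $1$ are even, so the first concerns odd $N$ and the second even $N$.

Margenstern \cite[Conjecture 7]{Mar} conjectured that every $N>1$ is a sum of two numbers, each prime or practical. Melfi \cite{Mel} proved that $r_2(N)>0$ for all even $N$, and Pomerance and Weingartner \cite{PW} that $r_1(N)>0$ for all large odd $N$. Since there are asymptotically $cx/\log x$ practical numbers up to $x$ (see \cite{PDD} and \cite[Thm.~4]{Wei}), one expects formulas of Hardy--Littlewood type for $r_1(N)$ and $r_2(N)$. We prove them. As far as we know, not even the order of magnitude of either function was known for all $N$.

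The singular series are defined as follows. Let $s_y(n)$ be the largest divisor of $n$ composed of primes $\le y$, let $\sigma$ be the sum-of-divisors function, and put
$$
w_y(n)=F(s_y(n))\,\log^+\frac{\sigma(s_y(n))}{y},\qquad C=\frac1{1-e^{-\gamma}},
$$
where $\log^+x=\max(0,\log x)$. Let $\bn$ and $\bu$ be independent Haar-random elements of $\prod_p\Z_p$ and of its group of units. The functions $s_y$ and $w_y$ are defined almost everywhere on $\prod_p\Z_p$. Set
$$
\Sg_1(N)=C\lim_{y\to\infty}\E\,w_y(N-\bu),\qquad
\Sg_2(N)=C^2\lim_{y\to\infty}\E\,w_y(\bn)\,w_y(N-\bn).
$$
Both limits exist, by Lemma \ref{lemS}.

\begin{theorem}\label{thm1}
Let $\eps>0$. For odd $N\ge3$ we have $1/\log N\ll\Sg_1(N)\ll1$ and
$$
r_1(N)=\Sg_1(N)\frac{N}{\log^2N}\left\{1+O\left(\frac1{(\log N)^{1-\eps}}\right)\right\}.
$$
\end{theorem}

In contrast with Goldbach's problem for primes, the singular series can be small, and the error term remains relative when it is. We obtain the exact extremal orders of $r_1(N)$.

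\begin{corollary}\label{cor1}
For all large odd $N$,
$$
\frac N{\log^3N}\ll r_1(N)\ll\frac N{\log^2N}.
$$
The lower bound is sharp when $N$ is the product of all odd primes up to some point, and the upper bound is sharp when $N$ is prime.
\end{corollary}

For two practical summands the singular series stays away from zero.

\begin{theorem}\label{thm2}
Let $\eps>0$. For even $N\ge2$ we have $\Sg_2(N)\gg1$ and
$$
r_2(N)=\Sg_2(N)\frac{N}{\log^2N}\left\{1+O\left(\frac1{(\log N)^{1/2-\eps}}\right)\right\}.
$$
\end{theorem}

Theorem \ref{thm1} comes from a more precise result, in which the prime is removed with a saving of any power of $\log N$.

\begin{theorem}\label{thm3}
For each fixed $B>0$ and all $N\ge3$,
$$
\sum_{p<N}F(N-p)\log p=\sum_{\substack{n<N\\(n,N)=1}}F(n)\prod_{p\mid nN}\frac p{p-1}\prod_{p\nmid nN}\left(1-\frac1{(p-1)^2}\right)+O\left(\frac N{\log^BN}\right).
$$
\end{theorem}

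These results depend on the theorem in the preprint \cite{QRH} that no Dirichlet $L$-function vanishes for $\operatorname{Re}s>7/8$. We need it because characters modulo $N$ must be summed over primes of size $N^{o(1)}$. It is the only result from 2026 that we use without proof.

The main work is the bilinear estimate in Theorem \ref{thm4}. Averaging over dilations by small primes goes back to Tao \cite{Tao}, Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pil}. Our plan is that of the preprints \cite{OA1,OA2} on the prime factors of $p-1$: pass by Cauchy's inequality to a determinant equation, split off major arcs, multiply by many auxiliary primes, and compare the resulting graph with a random model through a high moment. This method has been developed for fixed shifts in \cite{HLWW,Hug,Lic}. The closest statement to ours is \cite[Thm.~12]{Hug}.

Here the shift $N$ is as large as the variables, and the graph breaks up into lattices of index $N$. We bound the random model by giving one prime a much larger size than the others and applying the matrix Chernoff inequality. The bound holds for all shapes of the lattice at once, so no equidistribution theorem for lattices is required. The main terms come from Weingartner's results on integers with dense divisors \cite{PDD,Wei} and from the fact that $w_y(\bn)$ is almost a martingale in $y$.

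\section{Notation and tools}

Fix $0<\eps<1/10$ and let $N$ be large. Put $L=\log N$, $\eta=\eps/1458$ and
$$
\ell_j=L^{3^j\eta},\quad y_j=e^{\ell_j}\quad(0\le j\le6),\qquad y=y_4,\quad U=y_5.
$$
Thus $\ell_{j+1}=\ell_j^3$ and $\ell_6^2=L^\eps$. Implied constants may depend on $\eps$. A quantity is \emph{negligible} if it is $O_B(NL^{-B})$ for every $B$.

The letters $p$ and $\varpi$ denote primes, $\tau$ is the divisor function, and $e(x)=e^{2\pi ix}$. We write $P^-(n)$ and $P^+(n)$ for the least and greatest prime factors of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$. We call $n$ \emph{rough} if $P^-(n)>y$. Let $V(x)=\prod_{p\le x}(1-1/p)$ and $V=V(y)$. By Stewart \cite{Stew} and Sierpi\'nski \cite{Sier},
\begin{equation}\label{SS}
F(n)=1\iff p\le\sigma(s_{p-1}(n))+1\ \text{ for all }p\mid n .
\end{equation}

By the usual contour integration, the half-plane of \cite{QRH} gives, for $\chi$ modulo $q$ and $x\ge2$,
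\begin{equation}\label{qrh}
\sum_{p\le x}\chi(p)=1_{\chi=\chi_0}\operatorname{li}x+O(x^{9/10}\log^22q),\qquad
\sum_{n\le x}\mu(n)\chi(n)\ll qx^{9/10}.
\end{equation}
It also shows that consecutive primes near $x$ differ by $O(x^{9/10})$, and that
\begin{equation}\label{mertens}
V(x)\log x=e^{-\gamma}+O(x^{-1/10}),\qquad\sum_{p\le x}\frac{\log p}{p-1}=\log x-\gamma+O(x^{-1/10}).
\end{equation}

An integer $n$ is \emph{$t$-dense} if $p\le t\,s_{p-1}(n)$ for all $p\mid n$. Let $f_t$ be the indicator function of these integers and $D(x,t)=\sum_{n\le x}f_t(n)$. For $x\ge t\ge2$,
\begin{equation}\label{dense}
D(x,t)=\frac{c_tx}{\log xt}\left\{1+O\left(\frac1{\log x}+\frac{\log^2t}{\log^2x}\right)\right\},\quad c_t=C(\log t-\gamma)+O(t^{-1/10}).
\end{equation}
The first formula is \cite[Cor.~1.1]{PDD}. By \cite[Thm.~4]{Wei}, $c_t/C$ is the sum of the numbers $\sum_{p\le nt}\frac{\log p}{p-1}-\log n$ with weights $f_t(n)V(nt)/n$. These weights add up to $1$ by \cite[\S3]{PDD}, so the second formula follows from \eqref{mertens}.

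We discard integers with a large smooth part by Rankin's method, in the form
\begin{equation}\label{rankin}
\sum_{P^+(s)\le v}s^{-1+1/\log v}\ll\log v\qquad(v\ge10).
\end{equation}
Shiu's theorem \cite{Shiu}, applied after division by $(a,b)$, gives
\begin{equation}\label{shiu}
\sum_{\substack{k\le X\\k\equiv b\bmod a}}\tau(k)^2\ll\tau(a)^2\frac{XL^4}a\qquad(a^2\le X\le N^2).
\end{equation}

We use the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} as follows. Suppose that a finite sequence of integers has $X\nu(k)+E_k$ terms divisible by $k$, for each $k\mid\prod_{p\le y}p$, where $\nu$ is multiplicative and $0\le\nu(p)\le\min(\frac12,\frac1{p-1})$. Then the number of rough terms is
\begin{equation}\label{FL}
X\prod_{p\le y}(1-\nu(p))\,\{1+O(1/y)\}+O\Bigl(\sum_{k\le U}|E_k|\Bigr).
\end{equation}

Finally, let $X_i$ be independent random positive semidefinite $n\times n$ matrices with operator norms $\|X_i\|\le b$. The matrix Chernoff inequality \cite[Thm.~1.1]{Tro} implies
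\begin{equation}\label{chernoff}
\PP\Bigl(\Bigl\|\sum X_i\Bigr\|>6\Bigl\|\sum\E X_i\Bigr\|+Lb\Bigr)\le n2^{-L}.
\end{equation}

We can now state the bilinear estimate, which is proved in Sections \ref{secmatrix} and \ref{secthm4}. Call a sequence \emph{$X$-balanced} if it is supported on rough integers and its sum over every finite arithmetic progression with common difference at most $y_3$ is $O(X/y_3)$.

\begin{theorem}\label{thm4}
Let $\sqrt N/y_0\le M\le N/\sqrt y$ and $M'=N/M$. Let $g$ and $\beta$ be real sequences bounded by $1$, with $g$ supported on $[1,M']$ and $\beta$ on the rough integers in $(M,2M]$. If $\beta$ is $M$-balanced, or if $g$ is $M'$-balanced, then
$$
\sum_{mn<N}g(m)\beta(n)F(N-mn)
$$
is negligible.
\end{theorem}

\section{The singular series}

\begin{lemma}\label{lemS}
The limits defining $\Sg_1(N)$ and $\Sg_2(N)$ exist. For $x\ge L^2+2$ we have $\E\,w_x(\bn)\ll1$ and
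\begin{align*}
C\,\E\,w_x(N-\bu)&=\Sg_1(N)+O(x^{-1/10}),\\
C^2\,\E\,w_x(\bn)w_x(N-\bn)&=\Sg_2(N)+O(x^{-1/10}).
\end{align*}
For even $N$, $\Sg_2(N)\gg1$. For odd $N$, $1/L\ll\Sg_1(N)\ll1$, and these bounds are sharp in the two cases named in Corollary \ref{cor1}.
\end{lemma}

\begin{proof}
For an element of $\prod_p\Z_p$ exactly divisible by $p^k$, put $X_p=\log\sigma(p^k)$. The mean of $X_p$ at $\bn$ is $m_p=(\log p)/p+O(p^{-2}\log p)$. By \eqref{mertens} there is a constant $c_0$ such that
$$
Z_x:=c_0+\sum_{p\le x}(X_p-m_p)=\log\frac{\sigma(s_x)}x+O(x^{-1/10}).
$$
Let $p^+$ be the prime following $p$. Let $\bp$ be the least $p$ with $\sigma(s_p)+1<p^+$, and $\bp=\infty$ if there is none. This is a stopping time.

If $x<\bp$, then $s_x$ is practical and $\sigma(s_x)>x-1$. If $\bp$ is finite, then $\bp\le\sigma(s_\bp)+1<\bp^+$, so $Z_\bp\ll\bp^{-1/10}$, and \eqref{SS} shows that $w_x=0$ for $x\ge\bp^+$. Hence, for $v\ge2$,
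\begin{equation}\label{stop}
\begin{aligned}
&w_x=Z_{\min(x,\bp)}+O(v^{-1/10})\quad(x\ge v)&&\text{if }\bp>v,\\
&w_v\ll v^{-1/10},\qquad w_x=0\quad(x\ge2v)&&\text{if }\bp\le v.
\end{aligned}
\end{equation}

Let $\E_v$ be the expectation conditional on the components at the primes $\le v$. At $N-\bu$, the mean of $X_p$ is $m_p+O(p^{-2}\log p)$ if $p\nmid N$, and is $0$ if $p\mid N$. So on the event $\bp>v$ we have, for $x\ge v$,
\begin{equation}\label{mart1}
\E_vw_x=w_v+O(v^{-1/10})-\vartheta.
\end{equation}
Here $\vartheta=0$ at $\bn$, and $0\le\vartheta\le\sum_{p\mid N,\,p>v}m_p\ll L/v$ at $N-\bu$.

Next, evaluate unmarked symbols at $\bn$ and symbols with a tilde at $N-\bn$. The covariance of $X_p$ and $\tilde X_p$ is $\E X_p\tilde X_p-m_p^2$. Its first term vanishes unless $p\mid N$, and is then non-negative and $O(p^{-1}\log^2p)$. Increments of the two stopped martingales at different primes are orthogonal. Thus \eqref{stop} and \eqref{mart1} give, on the event $\bp,\tilde\bp>v$,
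\begin{equation}\label{mart2}
\E_vw_x\tilde w_x=w_v\tilde w_v+O\bigl(v^{-1/10}(1+w_v+\tilde w_v)\bigr)+\vartheta',\qquad0\le\vartheta'\ll\frac{L\log v}v.
\end{equation}
With $v=2$, \eqref{stop} and \eqref{mart1} show that $\E w_x\ll1$ at both $\bn$ and $N-\bu$. With $v\ge L^2+2$, \eqref{stop}--\eqref{mart2} prove that both limits exist and give the stated rate.

Let $N$ be odd and $3v\le2^j<6v$. The event $2^j\mid N-\bu$ has probability $\asymp1/v$ and implies $\bp>v$ and $w_v\ge1$. On it, the right side of \eqref{mart1} exceeds $1/2$ if $v$ is a large constant times $L$. When $N$ is prime, a large constant $v$ suffices. This gives $\Sg_1(N)\gg1/L$, and $\Sg_1(N)\gg1$ for prime $N$. If $N=\prod_{2<p\le v}p$, then $v\asymp L$ and $s_v(N-\bu)$ is a power of $2$, so
$$
\Sg_1(N)\ll\sum_{2^{k+1}>v}2^{-k}\bigl(1+\log(2^{k+1}/v)\bigr)\ll1/L.
$$

Let $N$ be even, let $v$ be a large constant, and take $j$ as above. With probability $6^{-j}$ we have $2^j\mid\bn$ and $3^j\mid N-\bn$. Then $N-\bn$ is even, so $\bp,\tilde\bp>v$ and $w_v,\tilde w_v\ge1$. Now \eqref{mart2} gives $\Sg_2(N)\gg1$.
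\end{proof}

\section{Rough numbers with dense divisors}

Let $D(x,t;v)$ count the $t$-dense $n\le x$ with $P^-(n)>v$. Its order of magnitude is due to Saias \cite{Sai}. We need an asymptotic formula.

\begin{lemma}\label{lemD}
For $y\le v\le t\le U^5$ and $N/U^5\le x\le N$,
$$
D(x,t;v)=\frac{CxV(v)}L\left\{\log\frac tv+O(L^{\eps-1})\right\}.
$$
\end{lemma}

\begin{proof}
If $P^+(s)\le v<P^-(b)$, then $sb$ is $t$-dense exactly when $b$ is $ts$-dense. Hence $D(x,t)=\sum_{P^+(s)\le v}D(x/s,ts;v)$ for all $t\ge v$, and M\"obius inversion gives
$$
D(x,t;v)=\sum_{P^+(s)\le v}\mu(s)D(x/s,ts).
$$
For $s\le y_6$, \eqref{dense} yields
$$
D(x/s,ts)=\frac{Cx}{s\log xt}\{\log ts-\gamma+O(\ell_6/L)\}.
$$
By \eqref{rankin}, we may drop the terms with $s>y_6$ and complete the sum of the main terms. The result follows from $\log xt=L+O(\ell_5)$, $V(v)\gg1/\ell_5$, \eqref{mertens} and
$$
\sum_{P^+(s)\le v}\frac{\mu(s)}s(\log ts-\gamma)=V(v)\Bigl(\log t-\gamma-\sum_{p\le v}\frac{\log p}{p-1}\Bigr).\qedhere
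$$
\end{proof}

For $2\le t\le U^2$ and an integer $b$, let $I_b$ be the set of real $v\in(y,t]$ such that $P^-(b)>v$ and $b$ is $tv$-dense. It is an interval, possibly empty. Define
$$
\rho_t(x)=\sum_{b\,:\,x/b\in I_b}\frac1{b\log(x/b)}.
$$
This is the local density of the rough $t$-dense integers.

\begin{lemma}\label{lemrho}
For $N/U^2\le x\le N$,
$$
\rho_t(x)=\frac{CV}L\left\{\log^+\frac ty+O(L^{\eps-1/2})\right\}.
$$
For $N/U^2\le M\le N/2$, the restriction of $f_t-\rho_t/V$ to the rough integers in $(M,2M]$ is $M$-balanced.
\end{lemma}

\begin{proof}
We may assume $t>y$. Cover $(y,t]$ by consecutive intervals $(v,v']$ with $v'=(1+\Delta)v$ and $\Delta=L^{-1/2}$. Consider the $b$ with $x/b\in(v,v']$. Those counted in $\rho_t(x)$ are $tv'$-dense and have $P^-(b)>v$. If $v'\le t$, they include all that are $tv$-dense and have $P^-(b)>v'$. By Lemma \ref{lemD}, each of these two conditions holds for
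$$
\frac{Cx\Delta V(v)}{vL}\{\log t+O(L^{\eps-1/2})\}
$$
such $b$. Each has weight $(1+O(\Delta))v/(x\log v)$. By \eqref{mertens},
$$
\sum_v\frac{\Delta V(v)}{\log v}=V\Bigl(1-\frac{\log y}{\log t}+O(\Delta)\Bigr),
$$
and the first claim follows.

For the second, take an interval $I\subset(M,2M]$ and a residue class modulo $q\le y_3$. We may assume that the class is reduced. Apart from $O(M/y)$ exceptions, the rough $t$-dense integers in $I$ are the products $pb\in I$ with $p\in I_b$. Summing over $p$ with \eqref{qrh}, we find that the number of them in our class is
$$
\frac1{\varphi(q)}\int_I\rho_t(x)\,dx+O\Bigl(L^2\sum_{b\le2M/y}(M/b)^{9/10}\Bigr).
$$
The error is $O(ML^2y^{-1/10})$. By \eqref{FL}, each subinterval $I'$ of $I$ contains $V|I'|/\varphi(q)+O(M/y)$ rough integers of our class. The total variation of $\rho_t$ on $I$ is $\ll\sum_{b\le N}1/b\ll L$. Partial summation therefore gives the same main term for $\rho_t/V$, with an error $O(M/y_3)$.
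\end{proof}

Let $\iota(n)=1$ if $s_y(n)$ is practical and $\sigma(s_y(n))>y-1$, and $\iota(n)=0$ otherwise. For rough $b\le N$ we have $\sigma(b)/b=1+O(L/y)$. So if $n=sb\le N$ with $s=s_y(n)$ and $b>1$, then \eqref{SS} gives
\begin{equation}\label{sandwich}
\iota(s)f_{\sigma(s)}(b)\le F(n)\le\iota(s)f_{(1+1/L)\sigma(s)}(b).
\end{equation}

\begin{lemma}\label{lemmean}
If $\phi(n)\in[0,L]$ depends only on $s_y(n)$, then up to a negligible error
$$
\sum_{n<N}F(n)\phi(n)=\frac{CN}L\Bigl\{\E\,w_y(\bn)\phi(\bn)+O\bigl(L^{\eps-1}\E\,\iota(\bn)\phi(\bn)\bigr)\Bigr\}.
$$
\end{lemma}

\begin{proof}
By \eqref{rankin}, we may restrict both sides to $s=s_y(n)\le U$. For each such $s$, apply \eqref{sandwich} and Lemma \ref{lemD} with $v=y$, noting that $D(x,t;y)=1$ if $t<y$. Finally, $\PP(s_y(\bn)=s)=V/s$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}

Put $\pi_n(s)=\PP(s_y(N-n\bu)=s)$. This depends on $n$ only through $s_y(n)$. It is the conditional probability that $s_y(N-\bn)=s$, given $s_y(\bn)=s_y(n)$.

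\begin{lemma}\label{lemI}
The following sum is negligible:
$$
\sum_{s\le U}\ \sum_{\substack{d\le U^2\\d\text{ rough}}}\max_{x<N}\Bigl|\sum_{n\le x}F(n)\Bigl(1_{s_y(N-n)=s}\,1_{d\mid N-n}-\frac{\pi_n(s)}d\Bigr)\Bigr|.
$$
\end{lemma}

\begin{proof}
Only $s$ with $P^+(s)\le y$ occur. Each $n$ contributes $O(\tau(N-n)+L)$, so by Cauchy's inequality we may discard any set of $n$ of negligible size. We write $n=rp$, where $p$ is the least prime factor of $n$ exceeding $y_6$. We discard $n$ if there is no such $p$, if $p\mid r$, or if $P^+((r,N))>y$. For fixed $r\le N/y_6$ and $x$, \eqref{SS} shows that $p$ runs through all primes of an interval in $(y_6,N/r]$. Let $X_r$ be their number, so that $\sum_rX_r\le N$.

By \eqref{qrh}, for $k\le U^4$ the number of these $p$ with $k\mid N-rp$ is
$$
X_r\,\PP(k\mid N-r\bu)+O\bigl(kL^2(N/r)^{9/10}\bigr).
$$
We sift the numbers $(N-rp)/s$ with $sd\mid N-rp$. For $\varpi\le y$, the density $\nu(\varpi)$ is the probability that $\varpi sd\mid N-r\bu$, given $sd\mid N-r\bu$. It is one of $0$, $1/\varpi$, $1/(\varpi-1)$, $1$. If it is $1$ for some $\varpi$, or if $sd\mid N-r\bu$ is impossible, then both the sifted count and the main term below vanish. Otherwise \eqref{FL} applies. In all cases, the number of $p$ with $s_y(N-rp)=s$ and $d\mid N-rp$ is
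$$
X_r\,\pi_r(s)\frac{1_{(d,rN)=1}}{\varphi(d)}\{1+O(1/y)\}+O\bigl(U^6(N/r)^{9/10}\bigr).
$$
Now $\pi_r=\pi_n$, $\sum_s\pi_r(s)=1$, and $\sum_d|1_{(d,rN)=1}/\varphi(d)-1/d|\ll L^2/y$. The total error is $O(NL^2/y+NU^9y_6^{-1/10})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The restriction of $\mu$ to rough integers is the convolution of $\mu$ with the indicator function of $P^+(s)\le y$. So \eqref{qrh} and \eqref{rankin} give
\begin{equation}\label{murough}
\sum_{\substack{n\le x,\ n\text{ rough}\\n\equiv b\bmod q}}\mu(n)\ll qLx^{1-1/\log y}\qquad(q\le y_3).
\end{equation}
The Dirichlet series of this restriction has value $0$ and derivative $1/V$ at $1$. By partial summation,
\begin{equation}\label{musums}
\sum_{\substack{d\le U\\d\text{ rough}}}\frac{\mu(d)}d\ll\frac1y,\qquad
-\sum_{\substack{d\le U\\d\text{ rough}}}\frac{\mu(d)\log d}d=\frac1V+O\Bigl(\frac1y\Bigr).
\end{equation}

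Up to a negligible error, the left side in the theorem is the sum of $\Lambda(k)F(N-k)$ over rough $k<N$. We insert Vaughan's identity
$$
\Lambda=\Lambda_{\le U}+\mu_{\le U}*\log-\mu_{\le U}*\Lambda_{\le U}*1+\mu_{>U}*(\Lambda_{>U}*1),
$$
in which all variables are then rough. The first term is negligible.

The last term has two variables, both exceeding $U$, and $0\le\Lambda_{>U}*1\le L$. The part where both are at most $\sqrt N/y_0$ is negligible. In the rest, let $n$ be the M\"obius variable if that exceeds $\sqrt N/y_0$, and the other variable if not. Split $n$ into ranges $(M,2M]$, where $\sqrt N/y_0\le M\le N/U$. By \eqref{murough} the M\"obius factor is balanced, so this term is negligible by Theorem \ref{thm4}.

By Lemma \ref{lemI} with $s=1$ and partial summation, the two middle terms contribute, up to a negligible error,
$$
\sum_{n<N}F(n)\pi_n(1)\sum_{d\le U}\frac{\mu(d)}d\Bigl(\log\frac{N-n}d-\sum_{d'\le U}\frac{\Lambda(d')}{d'}\Bigr),
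$$
with $d,d'$ rough. Thus \eqref{musums} gives
\begin{equation}\label{transfer}
\sum_{p<N}F(N-p)\log p=\sum_{n<N}F(n)\frac{\pi_n(1)}V+O_B(NL^{-B}).
\end{equation}
The probability that $p\nmid N-n\bu$ is $0$, $1$ or $1-1/(p-1)$, according as $p$ divides both, one or neither of $n$ and $N$. Hence $\pi_n(1)/V$ is the weight in the theorem, with all conditions and products restricted to $p\le y$. The primes $p>y$ change the sum by $O(NL^2/y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
By Lemma \ref{lemmean} with $\phi(n)=\pi_n(1)/V$, the right side of \eqref{transfer} is, up to a negligible error,
$$
\frac{CN}L\bigl\{\E\,w_y(N-\bu)+O\bigl(L^{\eps-1}\E\,\iota(N-\bu)\bigr)\bigr\}.
$$
We claim that $\iota\le w_y+w_{y/3}$. Suppose $\iota=1$. If $s_y$ has a prime factor $p>y/3$, then $\sigma(s_y)\ge p^2-1$ by \eqref{SS}, so $w_y\ge1$. If not, then $s_y=s_{y/3}$ and $w_{y/3}\ge\log(3-3/y)\ge1$. This proves the claim.

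Lemma \ref{lemS}, including the bound $\Sg_1(N)\gg1/L$, now yields
$$
\sum_{p<N}F(N-p)\log p=\Sg_1(N)\frac NL\{1+O(L^{\eps-1})\}.
$$
The left side is $(L+O(\log L))\,r_1(N)+O(N/L^4)$. This proves the theorem, and the corollary follows from Lemma \ref{lemS}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

In $r_2(N)=\sum_kF(k)F(N-k)$, write $k=sb$ with $s=s_y(k)$. The terms with $s>U$ or $b\le N/U^2$ are negligible. For the others, \eqref{sandwich} bounds $F(k)$ from below and above by $\iota(s)f_{t^\pm(s)}(b)$, where $t^\pm(s)$ are powers of $1+1/L$ with $t^\pm(s)=\sigma(s)(1+O(1/L))$.

There are $O(L^2)$ values $t$ of $t^\pm(s)$. Fix one, and a range $M<b\le2M$. Since $\iota(s)=1$ implies $s\ge\sqrt y$, we may assume $M\le N/\sqrt y$. Let $g$ be the indicator function of the relevant $s\le N/M$. By Lemma \ref{lemrho} and Theorem \ref{thm4}, we may replace $f_t(b)$ by $\rho_t(b)/V$ with a negligible error. For either sign,
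$$
\iota(s)\frac{\rho_{t^\pm(s)}(b)}V=\frac CL\{w_y(s)+O(L^{\eps-1/2})\},
$$
by Lemma \ref{lemrho}. Since $\sum_{n<N}F(n)\ll N/L$, Lemma \ref{lemI} with $d=1$ gives
$$
r_2(N)=\frac CL\sum_{n<N}F(n)\phi(n)+O(NL^{\eps-5/2}),\qquad\phi(n)=\sum_{s\le U}\pi_n(s)w_y(s).
$$
We apply Lemma \ref{lemmean}, noting that $\E\phi(\bn)\le\E w_y(\bn)\ll1$. In the resulting expectation, the condition $s\le U$ can be removed by Cauchy's inequality and \eqref{rankin}. Thus
$$
r_2(N)=\frac{C^2N}{L^2}\bigl\{\E\,w_y(\bn)w_y(N-\bn)+O(L^{\eps-1/2})\bigr\},
$$
and Lemma \ref{lemS} completes the proof.

\section{A random matrix}\label{secmatrix}

This section bounds the matrices that arise in the proof of Theorem \ref{thm4}. Fix an integer $K\ge1$, on which implied constants may now depend. Let $y_2\le P\le y_3$ and $1\le R\le y_1^K$, and put
$$
A=PR,\qquad Q=P^{1/100},\qquad\delta=A^{-3/4},\qquad J=\lfloor\ell_0\rfloor,\qquad H=y_3^2 .
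$$
Note that $L$, $J^K$ and $R$ are $P^{o(1)}$, and that $4Ay_1^J\le H$. Let $\mathcal C_j$ be the set of products of $j$ distinct primes from $(y_0,y_1]$ that do not divide $N$. Put $\mathcal C=\mathcal C_K\cap(R,2R]$.

Let $\mathfrak M$ be the set of $\theta\in[0,1)$ for which $q\theta$ is within $Q/A$ of an integer for some $1\le q\le Q$, and let $\mathfrak m$ be its complement. The measure of $\mathfrak M$ is $O(Q^2/A)$, so
\begin{equation}\label{kappa}
\kappa(j):=\int_{\mathfrak m}e(j\theta)\,d\theta=1_{j=0}+O(Q^2/A)\qquad(j\in\Z).
\end{equation}
Fix disjoint sets $\mathcal P_1,\mathcal P_2$ of primes in $(P,2P]$, and complex numbers $\omega(c,c')$ of modulus at most $2$.

Our matrices depend on a vector $\xi\in\Z^2$ and on a matrix $\Gamma\in SL_2(\mathbb R)$ with rows $\Gamma_1,\Gamma_2$ and entries in $[-2H,2H]$. For squarefree $d$ and $\bz\in\Z^2$, put
$$
\|\bz\|_d=\max\Bigl(\frac{|\Gamma_1\bz|}{dA},|\Gamma_2\bz|\Bigr),\qquad
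\mathcal K_d=\{\bz\in\Z^2:d\mid\xi\cdot\bz\},
$$
except that we set $\mathcal K_d=\emptyset$ if $(\xi_1,\xi_2,d)>1$. A non-empty $\mathcal K_d$ is a lattice of index $d$. Call $d$ \emph{good} if $\mathcal K_d$ has no vector $\bz\ne0$ with $\|\bz\|_d\le\delta$.

Let $\mathcal Z$ be the set of primitive $\bz\in\Z^2\cap[-6H,6H]^2$ with $1<\Gamma_2\bz\le2$. Then
\begin{equation}\label{unique}
\text{given $\bz\in\mathcal Z$, a vector $\bz'\in\mathcal Z$ is determined by $\det(\bz,\bz')$,}
\end{equation}
because two solutions differ by an integer multiple of $\bz$.

We define a matrix $W$ with rows $(\bz,h,p)\in\mathcal Z\times\mathcal C_J\times\mathcal P_1$ and columns $(\bz',h',p')\in\mathcal Z\times\mathcal C_J\times\mathcal P_2$. Write $d=(h,h')$, $h=dc$ and $h'=dc'$. The entry is
\begin{equation}\label{entry}
\omega(c,c')\,\kappa\bigl(\det(\bz,\bz')/d-cp+c'p'\bigr)
\end{equation}
if
\begin{equation}\label{support}
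c,c'\in\mathcal C,\quad\bz\in\mathcal K_h,\quad\bz'\in\mathcal K_{h'},\quad\|\bz\|_d,\|\bz'\|_d\le4,\quad d\text{ is good},
\end{equation}
and $0$ otherwise. Let $\Pi_p$ be the coordinate projection onto the indices $(\bz,h,p)$ with the given $p$ and $\bz\in\mathcal K_p$. Put
$$
\Pi=\sum_{p\in\mathcal P_1}\Pi_p,\qquad\Pi'=\sum_{p'\in\mathcal P_2}\Pi_{p'},\qquad T(\Gamma,\xi)=\Pi W\Pi'.
$$

\begin{lemma}\label{lemW}
For all $\Gamma$, $\xi$, $p\in\mathcal P_1$ and $p'\in\mathcal P_2$,
$$
\|W\|\ll P,\qquad\|\Pi_pW\|^2+\|W\Pi_{p'}\|^2\ll PJ^K,\qquad\|\Pi_pW\Pi_{p'}\|\ll1.
$$
\end{lemma}

\begin{proof}
Let $d$ be as in \eqref{support}. By Minkowski's second theorem, a reduced basis $\mathbf b_1,\mathbf b_2$ of $\mathcal K_d$ satisfies
\begin{equation}\label{basis}
\|i\mathbf b_1+j\mathbf b_2\|_d\gg\frac{|i|}{I_1}+\frac{|j|}{I_2},\qquad I_1I_2\asymp A,\quad A^{1/4}\ll I_1,I_2\ll A^{3/4}.
\end{equation}

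For $\theta\in\mathfrak m$, Dirichlet's theorem gives a reduced fraction $r/q$ within $q^{-2}$ of $\theta$, with $Q<q\le A/Q$. The matrix $(e(\theta ij))$, with $i\ll I_1$ and $j\ll I_2$, therefore has squared norm
$$
\ll\sum_{i\ll I_1}\min\bigl(I_2,\operatorname{dist}(i\theta,\Z)^{-1}\bigr)\ll(A/q+I_1+I_2+q)L\ll AL/Q.
$$
In the basis \eqref{basis} we have $\det(\bz,\bz')/d=\pm(ij'-ji')$. So the matrix $(e(\theta\det(\bz,\bz')/d))$, on the vectors of $\mathcal K_d$ of norm at most $4$, is a submatrix of a tensor product of two such matrices. Its norm is $O(AL/Q)$.

Now fix $c,c',d$ and insert the integral \eqref{kappa} into \eqref{entry}. By Cauchy's inequality and Parseval's identity for the sums over $p$ and $p'$, this block of $W$ has norm $O(AL/Q)$. For fixed $c,c'$, blocks with different $d$ share no row or column. Thus $\|W\|\ll R^2AL/Q\ll P$.

For the other bounds we count entries. Let $W_1$ be the zero-one matrix of the conditions \eqref{support}. Let $W_0$ be the one with the further condition
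\begin{equation}\label{sharp}
\det(\bz,\bz')=hp-h'p'.
\end{equation}
Entrywise, $|W|\ll W_0+(Q^2/A)W_1$. We claim that the row sums of
\begin{equation}\label{rows}
W_0,\quad W_0\Pi_{p'},\quad W_1,\quad W_1\Pi_{p'}\qquad\text{are}\qquad\ll J^KP,\quad1,\quad J^KA^2,\quad J^KR^2,
\end{equation}
respectively. Fix a row $(\bz,h,p)$. There are $O(J^KR)$ choices of $(c,c')$.

Consider $W_0$ and fix $c,c'$. For a prime $\varpi\mid c'$, the vector $\bz'$ lies on the line $\xi\cdot\bz'\equiv0\bmod\varpi$, and $\det(\bz,\bz')\equiv hp\not\equiv0$. This determines $\bz'$ modulo $\varpi$. So $\bz'$ lies in one coset of $c'\mathcal K_d$, which by \eqref{basis} leaves $O(A/R^2)$ choices. Then \eqref{sharp} determines $p'$, and the first bound follows.

For $W_0\Pi_{p'}$, the same argument determines $\bz'$ modulo $p'$, independently of $c$ and $c'$. Given two solutions $\bz_1',\bz_2'$, with $h=d_1c_1=d_2c_2$, the vector $c_2(\bz_1'-\bz_2')/p'$ lies in $\mathcal K_{d_1}$. Its norm $\|\cdot\|_{d_1}$ is $O(R/P)$, which is less than $\delta$. As $d_1$ is good, $\bz_1'=\bz_2'$. Then \eqref{sharp} determines $h'$, which proves the second bound.

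For $W_1$, fix $c,c',p'$. The determinant of any two possible $\bz'$ is a multiple of $d$ of size $O(dA)$. So there are $O(A)$ of them, by \eqref{unique}. For $W_1\Pi_{p'}$ the determinant is a multiple of $dp'$, and there are $O(R)$. This proves \eqref{rows}.

By symmetry, the same bounds hold for the column sums of $W_0$, $\Pi_pW_0$, $W_1$ and $\Pi_pW_1$. By Schur's test, the squared norm of a non-negative matrix is at most its largest row sum times its largest column sum. Hence
$$
\|\Pi_pW\|^2+\|W\Pi_{p'}\|^2\ll J^KP+Q^4J^{2K}R^2\ll J^KP,
$$
and $\|\Pi_pW\Pi_{p'}\|\ll1+Q^2J^KR^2/A\ll1$.
\end{proof}

\begin{lemma}\label{lemT}
Let $X\ge\sqrt y$. For all but $O(X^2H^{-20})$ vectors $\xi\in\Z^2\cap[-X,X]^2$, we have $\|T(\Gamma,\xi)\|\le3LJ^{K/2}$ for every $\Gamma$.
\end{lemma}

\begin{proof}
Fix $\Gamma$. First let $\xi$ be uniformly distributed modulo the product of all primes in $\mathcal C_1\cup\mathcal P_1\cup\mathcal P_2$. Condition on its residues at the primes of $\mathcal C_1$. This fixes $W$. The $\Pi_p$ are independent, and a given index is selected with probability $(p-1)/p^2\le1/P$.

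For a fixed matrix $Y$ of size $H^{O(1)}$, we apply \eqref{chernoff} to the matrices $Y\Pi_{p'}Y^*$. Except with probability $H^{O(1)}2^{-L}$,
\begin{equation}\label{compress}
\|Y\Pi'\|^2\le6\|Y\|^2/P+L\max\|Y\Pi_{p'}\|^2,
\end{equation}
where the maximum is over all $p'$ and all possible values of $\Pi_{p'}$. Take $Y=W$, and $Y=\Pi_pW$ for each $p$ and each of the at most $p^2$ values of $\Pi_p$. By Lemma \ref{lemW},
$$
\|W\Pi'\|^2\ll LPJ^K,\qquad\|\Pi_pW\Pi'\|^2\ll J^K+L.
$$
Now condition on $\Pi'$ as well, and use \eqref{compress} for $\Pi$, with $Y=(W\Pi')^*$. We get $\|T\|^2\ll LJ^K+L^2$. So $\|T\|\le LJ^{K/2}$, except with probability $H^{O(1)}2^{-L}$.

Let $r=\lceil\ell_0\log H\rceil$. Then $r\log H\ll\ell_0\ell_3^2=o(\ell_4)$, so $H^{O(r)}$ is $o(\sqrt y)$ and $o(2^L)$. Since always $\|T\|\le H^{O(1)}$,
\begin{equation}\label{moment}
\E\operatorname{tr}(TT^*)^r\le H^{O(1)}(LJ^{K/2})^{2r}.
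\end{equation}
The trace is a sum of $H^{O(r)}$ products of $2r$ entries. Each product is at most $4^r$ in modulus. It is periodic in $\xi$ modulo the product of the numbers $hp$ of its $2r$ indices, which is at most $H^{2r}$. Averaging over $\xi\in[-X,X]^2$ instead therefore changes the mean by $H^{O(r)}/X=o(1)$, and \eqref{moment} still holds. By Markov's inequality, $\|T\|>3LJ^{K/2}$ for a proportion at most $H^{O(1)}9^{-r}$ of these $\xi$.

It remains to let $\Gamma$ vary. For $d\in\mathcal C_{J-K}$, a vector with $\|\bz\|_d\le4$ has coordinates of size at most $H^3$. So the function $\xi\mapsto T(\Gamma,\xi)$ depends on $\Gamma$ only through the signs of $H^{O(1)}$ affine functions of its four entries. These have $H^{O(1)}$ sign patterns. A union bound over the patterns completes the proof, as $H^{O(1)}9^{-r}\ll H^{-20}$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{secthm4}

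We may assume that on the supports of $g$ and $\beta$,
\begin{equation}\label{clean}
(n,N)=1,\qquad m>M'/y_3,\qquad(m,N)\le y_3.
\end{equation}
Indeed, this removes $O(ML/y)$ values of $n$. The number of $m$ removed is at most
$$
\frac{M'}{y_3}+\frac{M'}{y_3^{\eta}}\prod_{p\mid N}(1-p^{\eta-1})^{-1}\ll M'y_3^{-\eta/2}.
$$
If $g$ is supported on rough integers, only $O(M'/y_3)$ of its terms are removed, and the remaining $m$ are coprime to $N$. So a balanced sequence stays balanced.

Put $G=g*\beta$. Then $|G|\le\tau$, and $G$ vanishes outside $[1,2N]$. We keep the notation of Section \ref{secmatrix}.

\begin{lemma}\label{lemvar}
Let $\mathcal P$ be the set of primes not dividing $N$ in a subinterval of $(P,2P]$, and let $|\alpha(c)|\le1$. Then
$$
S:=\sum_{u\in\Z}\Bigl|\sum_{c\in\mathcal C}\sum_{p\in\mathcal P}\alpha(c)G(N-cpu)\Bigr|^2\ll ANL^{1-\eta K/3}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the determinant equation.} Write $a=cp$ and $a'=c'p'$, and expand the square. There are $O(A^2/y_0)$ pairs with $(a,a')>1$. By \eqref{shiu} they contribute $O(ANL^4/y_0)$. If $(a,a')=1$, then $k=N-a'u$ and $k'=N-au$ for some $u$ exactly when $ak-a'k'=(a-a')N$. We write $k=mn'$ and $k'=m'n$.

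A \emph{vertex} is a quadruple $v=(c,p,m,n)$ with $c\in\mathcal C$, $p\in\mathcal P$ and $g(m)\beta(n)\ne0$. To it we attach
$$
\psi(v)=\alpha(c)g(m)\beta(n),\qquad\bx=(am,n),\qquad\lambda(v)=amn^{-1}\bmod N.
$$
The vector $\bx$ lies in $\mathcal L(\lambda(v))$, where
$$
\mathcal L(\lambda)=\{(X,Y)\in\Z^2:X\equiv\lambda Y\bmod N\}.
$$
When $\lambda(v)=\lambda(v')$, the number $t=\det(\bx,\bx')/N=(ak-a'k')/N$ is an integer, and $|t|\le8A$. The remaining part of $S$ is
\begin{equation}\label{Ssum}
\sum_{\substack{\lambda(v)=\lambda(v')\\(a,a')=1}}\psi(v)\overline{\psi(v')}\int_0^1e(\theta(t-a+a'))\,d\theta .
\end{equation}

\emph{Step 2: the major arcs.} In the integral over $\mathfrak M$, we restore the terms with $p=p'$ and $(c,c')=1$. This costs $O((Q^2/A)R^2PNL^3)=O(AN/Q)$. For fixed $c,c',\theta$, the sum is then $\alpha(c)\overline{\alpha(c')}\sum_{x\bmod N}\Phi_c(x)\overline{\Phi_{c'}(x)}$, where
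$$
\Phi_c(x)=\sum_{cpk\equiv x\bmod N}G(k)\,e\bigl(\theta cp(k-N)/N\bigr).
$$
We will show that $\|\Phi_c\|_2\ll P\sqrt NQ^{-3/2}$. It follows that $\mathfrak M$ contributes $O(AN/Q)$ to \eqref{Ssum}.

Write $\theta=r/q+\zeta$ with $q\le Q$ and $|\zeta|\le Q/A$. Split $p$ into classes modulo $q$ and intervals of length $P/Q^3$, and split $k$ into intervals $I$ of length $N/Q^3$. On each of these $O(Q^7)$ cells, $e(-rcp/q)$ is constant and $e(\zeta cp(k-N)/N)$ is constant up to $O(Q^{-2})$. The total effect of this error on $\|\Phi_c\|_2$ is $O(Q^{-2}P\sqrt{NL^3})$. The remaining factor $e(rcpk/qN)$ depends only on $pk$ modulo $qN$. By Cauchy's inequality over the $q$ lifts of $x$ to a class modulo $qN$, it suffices to prove for each cell that
\begin{equation}\label{cell}
\Bigl\|\sum_pG_I(p^{-1}\,\cdot\,)\Bigr\|_2\ll P\sqrt NQ^{-9}.
\end{equation}
Here $G_I$ is the restriction of $G$ to $I$, viewed as a function on $\Z/qN\Z$.

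The units modulo $qN$ act unitarily on such functions. On the component belonging to a character $\chi$, the operator in \eqref{cell} is multiplication by $\sum_p\chi(p)$. Suppose that $\chi$ is not induced by a character modulo $q$. Then its product with any character modulo $q$ is non-principal, and $\sum_p\chi(p)\ll P^{9/10}L^2$ by \eqref{qrh}. Together, these components contribute $O(PQ^{-10}L^4\sqrt N)$.

The other components add up to $G_I^*$, the average of $G_I$ over the units that are $1$ modulo $q$. Suppose that $\beta$ is balanced. The other case is the same, with $m$ and $n$ exchanged. Since $n$ is a unit modulo $qN$, the average of the point mass at $mn$ depends only on $m$ and on $n$ modulo $q$. Summing over $n$ first, we get
$$
|G_I^*(x)|\ll\frac M{y_3}\,\varphi(q)\sum_{m\le M'}\frac{1_{(m,qN)=d}}{\varphi(qN/d)}\ll\frac L{y_3},\qquad d=(x,qN).
$$
This contributes $O(P\sqrt{qN}L/y_3)$, which proves \eqref{cell}.

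\emph{Step 3: degenerate lattices.} The integral over $\mathfrak m$ in \eqref{Ssum} is $\kappa(t-a+a')$. A prime dividing $(m,n)$ or $(m',n')$ divides $t$ and exceeds $y>8A$, so it forces $t=0$. If $t=0$, then $k/a'=k'/a$ is an integer, so there are $O(ANL^3)$ such pairs. Their kernel is $O(Q^2/A)$, as $a\ne a'$. We may therefore keep only vertices with $(m,n)=1$. Since $n$ is rough, their vectors $\bx$ are primitive. As in \eqref{unique}, $\bx$ and $t$ then determine $\bx'$.

Call $\lambda$ \emph{bad} if $\mathcal L(\lambda)$ contains a vector $\mathbf e=(X,Y)\ne0$ with $|X|\le\delta AM'$ and $|Y|\le\delta M$. If $\lambda(v)$ is bad, then
$$
amY-nX=jN,\qquad|j|\le6\delta A.
$$
We have $j\ne0$, because $\bx$ is primitive and $|Y|<n$. Also $XY\ne0$, since otherwise $a$ or $n$ would divide $j$. Put $k=mY$. By Cauchy's inequality and \eqref{shiu}, the number of pairs $(v,\mathbf e)$ is
$$
\ll\sum_{a,j}\ \sum_{\substack{0<|k|\le\delta N\\ak\ne jN}}\tau(|k|)\tau(|ak-jN|)\ll A\cdot\delta A\cdot\delta NL^4=A^{1/2}NL^4.
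$$

Fix such a pair. There are $O(AL^{K+1})$ vertices $v'$ with $\lambda(v')=\lambda(v)$, since an integer of size $O(N^2)$, other than $0$, has $O(L^{K+1})$ divisors of the form $a'$. Next consider those with $t=a-a'$ and $(a,a')=1$. Write $\det(\bx',\mathbf e)=j'N$, so that $|j'|\le6\delta A$ and $t\mathbf e+j'\bx=j\bx'$. The first coordinate shows that $a'\mid X+j'm$. This integer is not $0$, as otherwise $m\mid jN$, contrary to \eqref{clean}. So there are $O(\delta AL^{K+1})$ choices of $a'$, and each determines $v'$. By \eqref{kappa}, the bad $\lambda$ contribute
$$
\ll A^{1/2}NL^{K+5}(Q^2+A^{1/4})\ll AN/Q.
$$

\emph{Step 4: auxiliary primes.} The indicator function of $p\ne p'$ is four times the average of $1_{p\in\mathcal P_1}1_{p'\in\mathcal P_2}$ over all partitions $\mathcal P=\mathcal P_1\cup\mathcal P_2$. So it suffices to bound
$$
S'=\sum\psi(v)\overline{\psi(v')}\,\kappa(t-a+a'),
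$$
summed over the remaining vertices with $p\in\mathcal P_1$, $p'\in\mathcal P_2$, $(c,c')=1$, and $\lambda(v)=\lambda(v')$ not bad.

Let $\varsigma=\sum_{\varpi\in\mathcal C_1}1/\varpi$, so that $1\le\varsigma\le\log L$. Choosing the prime factors of $d$ one at a time, we see that
$$
\Omega(c,c'):=\sum_{\substack{d\in\mathcal C_{J-K}\\(d,cc')=1}}\frac1d\ge\frac{(\varsigma-2J/y_0)^{J-K}}{(J-K)!}\ge\frac{\varsigma^{J-K}}{2(J-K)!}=:\Omega.
$$
We multiply each term of $S'$ by $1=\Omega(c,c')^{-1}\sum_d1/d$, and put $h=dc$, $h'=dc'$ and
$$
\omega(c,c')=\alpha(c)\overline{\alpha(c')}\,\frac{\sqrt{cc'}}R\,\frac\Omega{\Omega(c,c')}.
$$
Then $|\omega|\le2$, and $h,h'$ determine $d,c,c'$.

A \emph{lifted vertex} is a quadruple $(h,p,m,n)$ with $h\in\mathcal C_J$, $p\in\mathcal P$, $g(m)\beta(n)\ne0$ and $(m,n)=1$. It has the primitive vector $\mathbf X=(hpm,n)$ and the coefficient $g(m)\beta(n)/\sqrt h$. Let $\Psi_{\lambda,i}$ be the column of coefficients of the lifted vertices with $\mathbf X\in\mathcal L(\lambda)$ and $p\in\mathcal P_i$. Then
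\begin{equation}\label{lift}
S'=\frac R\Omega\sum_{\lambda\bmod N}\Psi_{\lambda,1}^{\mathsf T}\,T_\lambda\,\Psi_{\lambda,2},\qquad
\sum_\lambda\|\Psi_{\lambda,i}\|_2^2\ll PN\frac{\varsigma^J}{J!}.
\end{equation}
The entry of $T_\lambda$ is $\omega(c,c')\kappa(\det(\mathbf X,\mathbf X')/dN-cp+c'p')$ if $c,c'\in\mathcal C$ and $\lambda d^{-1}$ is not bad, and is $0$ otherwise.

For each $\lambda$ that occurs, choose the vector $(\xi_1,Y_1)$ of one of its lifted vertices. Complete it to a basis of $\mathcal L(\lambda)$ by $(\xi_2,Y_2)$, with
$$
\xi_1Y_2-\xi_2Y_1=N,\qquad0\le Y_2<Y_1.
$$
Then $|\xi_i|\le2HM'$. Let $\xi=(\xi_1,\xi_2)$, and let $\Gamma$ have rows $\xi/M'$ and $(Y_1,Y_2)/M$. By Cramer's rule, the coordinate vector $\bz$ of any $\mathbf X$ in this basis lies in $\mathcal Z$.

By \eqref{clean}, $\gcd(\xi_1,\xi_2)=(\lambda,N)\le y_3$. This divides $N$, so it is coprime to every $hp$. The map $(X,Y)\mapsto(X/d,Y)$ identifies $\mathcal K_d$ with $\mathcal L(\lambda d^{-1})$. So $d$ is good exactly when $\lambda d^{-1}$ is not bad. Lifted vertices satisfy $\bz\in\mathcal K_{hp}$, and $\|\bz\|_d\le4$ whenever $c\in\mathcal C$. Hence $T_\lambda$ is a submatrix of $T(\Gamma,\xi)$.

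Given $\xi$, the integer $Y_1\in(M,2M]$ determines $\lambda$. It lies in one class modulo $\xi_1/\gcd(\xi_1,\xi_2)$, and this modulus is at least $M'/H$ by \eqref{clean}. As $M'\le y_0^2M$, each $\xi$ arises from $O(HM/M')$ values of $\lambda$. Lemma \ref{lemT}, with $X=2HM'$, shows that $\|T_\lambda\|\le3LJ^{K/2}$ for all but $O(NH^{-17})$ values of $\lambda$.

Each $T_\lambda$ has $O(H^6)$ entries, and $R/\Omega\le H^2$. So the exceptional $\lambda$ contribute $O(N)$ to \eqref{lift}. The others contribute
$$
\ll\frac R\Omega\cdot LJ^{K/2}\cdot PN\frac{\varsigma^J}{J!}\ll ANL\varsigma^KJ^{-K/2}\ll ANL^{1-\eta K/3}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We must bound $\sum_{n<N}F(n)G(N-n)$. By Cauchy's inequality, we may discard any set of $n$ of negligible size. We discard $n\le\sqrt N$, and all $n$ that have a prime factor $\varpi>y_0$ with $\varpi^2\mid n$ or $\varpi\mid N$.

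Suppose that a remaining practical $n$ has no prime factor in $(v,v^k]$, where $v\ge y_0$, $k\ge\ell_0^{2/K}$ and $v^k\le y_3$. Then $s_v(n)>v^{k/3}$ by \eqref{SS}. By \eqref{rankin} there are $O(NLe^{-k/3})$ such $n$, which is negligible. The interval $(y_2,y_3]$ is of this type, and $(y_0,y_1]$ splits into $K$ intervals of this type. So we may keep just the $n$ that have at least $K$ prime factors in $(y_0,y_1]$ and at least one in $(y_2,y_3]$. We now restore those $n\le\sqrt N$ that satisfy all the other conditions.

Write $n=cpu$, where $c$ is the product of the $K$ least prime factors of $n$ above $y_0$, and $p$ is the least one above $y_2$. Write $u=u_0u_1u_2$ with $u_0=s_{y_0}(u)$ and $u_0u_1=s_{y_2}(u)$. Put
$$
\Theta(b)=\max_{\varpi\mid b}\frac{\varpi-1}{\sigma(s_{\varpi-1}(b))},\qquad\Theta(1)=0.
$$
By \eqref{SS}, the triples $(c,p,u)$ that arise are characterized as follows. We have $c\in\mathcal C_K$, $y_2<p\le y_3$ and $p\nmid N$. The number $u_0$ is practical, and $u_1u_2$ is squarefree and coprime to $N$. Finally,
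\begin{gather*}
P^+(c)<P^-(u_1),\qquad\Theta(c)\le\sigma(u_0),\qquad\Theta(u_1)\le\sigma(c)\sigma(u_0),\\
p<P^-(u_2),\qquad p-1\le\sigma(c)\sigma(u_0u_1),\qquad\Theta(u_2)\le(p+1)\sigma(c)\sigma(u_0u_1).
\end{gather*}
The condition $cpu<N$ is enforced by the support of $G$.

Let $\Delta=L^{-B}$. Split $(y_2,y_3]$ into $O(L/\Delta)$ intervals $(P,P']$ with $P'\le(1+\Delta)P$, and replace $p$ by $P$ in the last three inequalities. For given $c,u$ with $cu\le N/y_2$, this affects $O(\Delta N/cu+1)$ values of $p$. So it affects $O(\Delta NL^2)$ triples in all. Each $n$ comes from at most $\tau(n)^2$ triples. By Cauchy's inequality the error is $O(\Delta^{1/2}NL^{B_0})$, with an absolute constant $B_0$.

Each of the six inequalities now compares a function of $c$ with a function of $u$. After sorting the values of the former, it reads $r(c)\le r'(u)$ with integers $r(c),r'(u)\in[0,N]$. By the Fourier expansion of an interval modulo $3N$, its indicator function is a linear combination of the functions $e(j(r'(u)-r(c))/3N)$, with coefficients of total size $O(L)$.

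Finally, split $c$ into $O(L)$ ranges $(R,2R]$. We obtain a linear combination, with coefficients of total size $O(L^8/\Delta)$, of sums
$$
\sum_{1\le u\le N/A}f(u)\sum_{c\in\mathcal C}\sum_{p\in\mathcal P}\alpha(c)G(N-cpu),\qquad|f|,|\alpha|\le1.
$$
By Cauchy's inequality and Lemma \ref{lemvar}, each is $O(NL^{1/2-\eta K/6})$. Altogether,
$$
\sum_{n<N}F(n)G(N-n)\ll_{B,K}NL^{B_0-B/2}+NL^{B+9-\eta K/6}.
$$
The theorem follows on taking first $B$ and then $K$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HR} H. A. Helfgott and M. Radziwi\l\l, Expansion, divisibility and parity, arXiv:2103.06853.

\bibitem{HLWW} G. Hu, G. L\"u, Z. Wang and J. Wu, On the higher-order Titchmarsh divisor problem, arXiv:2611.12756.

\bibitem{Hug} S. D. Hughes, Two-point Chowla and multiplicative functions at shifted primes, arXiv:2612.15815.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

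\bibitem{Lic} J. D. Lichtman, Improved bounds for the binary Chowla conjecture, arXiv:2611.28392.

\bibitem{Mar} M. Margenstern, Les nombres pratiques: th\'eorie, observations et conjectures, \emph{J. Number Theory} 37 (1991), 1--36.

\bibitem{Mel} G. Melfi, On two conjectures about practical numbers, \emph{J. Number Theory} 56 (1996), 205--210.

\bibitem{OA1} OpenAI, Weighted dilation graphs, smooth shifted primes and totient fibers, preprint, 24 September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, 24 September 2026, github.com/openai/math.

\bibitem{QRH} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Pil} C. Pilatte, Improved bounds for the two-point logarithmic Chowla conjecture, arXiv:2310.19357.

\bibitem{PW} C. Pomerance and A. Weingartner, On primes and practical numbers, \emph{Ramanujan J.} 57 (2022), 981--1000.

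\bibitem{Sai} E. Saias, Entiers \`a diviseurs denses 2, \emph{J. Number Theory} 86 (2001), 39--49.

\bibitem{Shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} 313 (1980), 161--170.

\bibitem{Sier} W. Sierpi\'nski, Sur une propri\'et\'e des nombres naturels, \emph{Ann. Mat. Pura Appl.} (4) 39 (1955), 69--74.

\bibitem{Stew} B. M. Stewart, Sums of distinct divisors, \emph{Amer. J. Math.} 76 (1954), 779--785.

\bibitem{Tao} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \emph{Forum Math. Pi} 4 (2016), e8.

\bibitem{Tro} J. A. Tropp, User-friendly tail bounds for sums of random matrices, \emph{Found. Comput. Math.} 12 (2012), 389--434.

\bibitem{PDD} A. Weingartner, Practical numbers and the distribution of divisors, \emph{Q. J. Math.} 66 (2015), 743--758.

\bibitem{Wei} A. Weingartner, The mean number of divisors for rough, dense and practical numbers, arXiv:2104.07137.

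\end{thebibliography}

\end{document}
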